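\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[colorlinks,linkcolor=red,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\langle X\rangle}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cyc}{\stackrel{\mathrm{cyc}}{\thicksim}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cyc}{Cyc}
\DeclareMathOperator{\Aut}{Aut}

\title{The matrix size in the tracial Nullstellensatz}
\author{Claude}
\date{Autonomous unpublished manuscript}

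\begin{document}

\begin{abstract}
We determine, up to an absolute constant factor, the matrix size needed in the
tracial Nullstellensatz. Let $f_1,\dots,f_r,f$ be free polynomials of degree at
most $d$ in any number of variables, and fix $n\ge C\,(d+r^{(d-1)/(2d)})$. If
$\tr(f)$ vanishes on the common zeros of the $\tr(f_j)$ among tuples of
$n\times n$ matrices, then the span of the $f_j$ and the commutators contains
$f$ or $1$. For all $r$ and $d$ this fails when
$n<\frac14(d+r^{(d-1)/(2d)})$.
\end{abstract}

\maketitle

\section{Introduction}

A Nullstellensatz turns an inclusion of zero sets into an algebraic certificate.
In a free algebra there is one for each of several notions of a zero. Amitsur
\cite{Ami} treated zeros in a fixed matrix algebra, and Bergman \cite{HM}
directional zeros of all sizes; see \cite{Vol} for a survey. For zeros of the
trace the certificate was found by Klep and \v Spenko \cite{KS}: if
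$\tr(f_1)=\dots=\tr(f_r)=0$ implies $\tr(f)=0$ on matrices of all sizes, then $f$
or $1$ lies in the span of the $f_j$ and the commutators.

Their proof rests on the effective commutative Nullstellensatz. It shows that one
matrix size suffices, essentially the product of all the degrees
\cite[Subsection 3.2]{KS}. For polynomials of degree $d$ this is $d^{r+1}$.
Bounds of order $rd$ are known for two related problems. Bre\v sar and Klep
\cite{BK} proved that $r$ linearly independent polynomials take linearly
independent values at some tuple of any size greater than
$\frac12(\sum_j\deg f_j+r-1)$. Czapli\'nski, Micha\l ek and Seynnaeve
\cite[Section 3.2]{CMS} proved that if there are $r$ cyclic classes of words of
length $d$, then their traces can be prescribed freely at size $rd$. Combined with
the argument in Subsection \ref{subsec:pf}, the former result would give a bound
of order $rd$ for the tracial Nullstellensatz as well.

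\smallskip

In this article we show that the correct order of magnitude is
\[
d+r^{(d-1)/(2d)},
\]
uniformly in $r$ and $d$. This is Theorem \ref{main}, which we state and prove in
Section \ref{sec:main}; Section \ref{sec:prelim} collects the tools. The optimal
constant is not determined. One step of the proof, Theorem \ref{indep}, lowers the
Bre\v sar--Klep bound to $2d+2\sqrt r$. Previously a square root bound was known
for specially chosen words \cite{KS2}. In Section \ref{sec:mp} we represent every
truncated tracial moment sequence by a single tuple, whose size is again of
optimal order.

Several ideas are borrowed. Lemma \ref{shift} adapts the classical Casoratian
argument, which also underlies the folded Wronskians of \cite{GK}. From the
theory of noncommutative rank we take Lemma \ref{pencil} \cite{Fla,FR}, canonical
shrunk subspaces \cite{IMQ}, and the use of division algebras to control ranks
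\cite{IQS}. Dominant maps are made surjective by doubling, as in \cite{BT}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Unless stated otherwise, $\F$ is an algebraically closed field of characteristic
$0$. Let $\F\X$ be the free algebra on $x_1,\dots,x_g$, and $\F\X_d$ its subspace
of polynomials of degree at most $d$. As in \cite{KS}, $f\cyc h$ means that $f-h$
is a sum of commutators, and a linear functional is \emph{tracial} if it is
constant on the classes of $\cyc$. For a word $w$, let $w_q$ be its $q$th letter,
and let $w_{\le q}$ and $w_{<q}$ be its prefixes of lengths $q$ and $q-1$. If $U$
is a space of polynomials over a field $E\subseteq E'$, then $E'U$ is its span
over $E'$. The \emph{left derivatives} $\partial_i$ are defined by
\[
f=f(0)+\sum_i x_i\,\partial_if,
\]
and $\partial_\xi=\sum_i\xi_i\partial_i$ for a vector $\xi$.

\subsection{Cyclic gradients}
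For a word $w$ of length $e\ge1$ let $\hat w$ be the sum of its $e$ cyclic
rotations. Put $\hat1=0$ and extend linearly. Then $\hat f=0$ if and only if
$f\cyc\lambda$ for a scalar $\lambda$. Let $\Cyc_d=\{\hat f: f\in\F\X_d\}$. Its
elements have no constant term, and their homogeneous components are invariant
under rotation. For $A\in M_n(\F)^g$ define the linear map
\[
\nabla_A:\Cyc_d\to M_n(\F)^g,\qquad
\nabla_A(p)=\big((\partial_1p)(A),\dots,(\partial_gp)(A)\big).
\]
Clearly $\ker\nabla_{A\oplus B}=\ker\nabla_A\cap\ker\nabla_B$. The differential
of $\tr(f)$ at $A$ is
\begin{equation}\label{diff}
H\mapsto\sum_i\tr\big(H_i\,(\partial_i\hat f)(A)\big).
\end{equation}

\subsection{Standard facts}
By the Amitsur--Levitzki theorem \cite{AL}, the standard polynomial
$s_{2n}=\sum_\pi\operatorname{sgn}(\pi)x_{\pi(1)}\cdots x_{\pi(2n)}$ vanishes on
matrices of size at most $n$. For every $k$ there is a central division algebra
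$D$ of degree $k$ over $\Q$ \cite[Chapter 18]{Pie}, and
$D\otimes_\Q\F\cong M_k(\F)$. We also need two elementary lemmas.

\begin{lemma}\label{pencil}
Let $M$ have maximal rank in a linear space of linear maps between two
finite-dimensional $\F$-spaces. Then every $M'$ in this space maps $\ker M$ into
the image of $M$.
\end{lemma}

\begin{proof}
Let $Mp_1,\dots,Mp_\rho$ be a basis of the image, and suppose that $Mp=0$ while
$M'p$ is not in the image. The vectors $(M+tM')p_1,\dots,(M+tM')p_\rho,M'p$ are
independent for $t=0$, hence for some $t\ne0$. Then $M+tM'$ has rank greater than
$\rho$, a contradiction.
\end{proof}

\begin{lemma}\label{amgm}
Let $x\ge3$ and $1\le l\le m$. If the product of $l$ positive numbers is at least
$x^m$, then their sum is at least $mx$.
\end{lemma}

\begin{proof}
The sum is at least $l\,x^{m/l}$, and $x^{t-1}\ge t$ for $t\ge1$.
\end{proof}

\section{Main Result}\label{sec:main}

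For integers $r,d\ge1$ put
\[
\beta=\frac{d-1}{2d},\qquad N(r,d)=4d+\min\big\{4\sqrt r,\ 2^{28}r^\beta\big\}.
\]
We consider the implication
\begin{equation}\label{impl}
\tr(f_1(A))=\dots=\tr(f_r(A))=0\quad\implies\quad\tr(f(A))=0.
\end{equation}

\begin{theorem}\label{main}
Let $r,d,n\ge1$.
\begin{enumerate}[\rm(1)]
\item Suppose $n\ge N(r,d)$. Let $g$ be arbitrary and
$f_1,\dots,f_r,f\in\F\X_d$. Then \eqref{impl} holds for all $A\in M_n(\F)^g$ if
and only if there are $\lambda_j\in\F$ with $\sum\lambda_jf_j\cyc f$ or
$\sum\lambda_jf_j\cyc1$.
\item Suppose $n<\frac14(d+r^\beta)$. Then there are $g$ and
$f_1,\dots,f_r,f\in\F\X_d$ for which \eqref{impl} holds at all tuples of size at
most $n$, although no such $\lambda_j$ exist.
\end{enumerate}
\end{theorem}

\begin{remark}
The order of the threshold is $r^{1/4}$ for quadratic polynomials and $r^{1/3}$
for cubic ones. It is $d+\sqrt r$ as soon as $d\ge\log_2r$. We have made no
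attempt to optimize the constant $2^{28}$.
\end{remark}

\begin{example}\label{lower}
We prove part (2). Its hypothesis gives $n<d/2$ or $n<r^\beta/2$.

If $n<d/2$, take $f_1=\dots=f_r=0$ and $f=x_{2n+1}s_{2n}$. Then $\deg f\le d$, and
$f$ vanishes on matrices of size at most $n$. But
$\partial_{2n+1}\hat f=s_{2n}\ne0$, so $f$ is not a sum of commutators.

If $n<r^\beta/2$, take $g=\lceil(dr)^{1/d}\rceil\le3r^{1/d}$. Then $gn^2<r$. Since
$g^d/d\ge r$, there are words $v_1,\dots,v_r$ of length $d$, none a rotation of
another. For $m\le n$ the map $A\mapsto(\frac1m\tr v_j(A))_j$ from $M_m(\F)^g$ to
$\F^r$ is not dominant. Choose $c\in\F^r$ outside these $n$ images, and put
$f_j=v_j-c_j$ and $f=1$. The $\tr(f_j)$ have no common zero of size at most $n$.
The $\hat f_j$ are linearly independent, so $\sum\lambda_jf_j\cyc1$ is impossible.

Part (2) remains true for any prescribed $g\ge2$, provided $d\le r\le g^d/d$.
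Indeed, the second construction then needs at most $g$ variables. The first can
be replaced by the constraints $x_1,\dots,x_1^{d-1}$ and $f=x_1^d$, because a
matrix of size less than $d$ whose first $d-1$ powers are traceless is nilpotent.
\end{example}

To prove part (1) we look for a small tuple $A$ such that $\nabla_A$ is injective
on a given subspace of $\Cyc_d$. Subsection \ref{subsec:indep} finds one of size
$O(d+\sqrt r)$. Subsection \ref{subsec:small} gains the factor $r^{1/(2d)}$ by
using the $g$ components of $\nabla_A$ together.

\subsection{Linear independence at a single tuple}\label{subsec:indep}

\begin{theorem}\label{indep}
Let $\F$ be any infinite field, let $d,r\ge1$, and let $U\subseteq\F\X_d$ be a
subspace of dimension at most $r$. If $n\ge2(d+\lfloor\sqrt r\rfloor)$, then the
evaluation $f\mapsto f(A)$ is injective on $U$ for all $A$ in a nonempty Zariski
open subset of $M_n(\F)^g$.
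\end{theorem}

We use generic cyclic shifts. Let $h\ge2$ and $s=d+h-1$. Let $\phi_a$, for
$a\in\Z/s$, be vectors of $g$ indeterminates each, all independent. Let $S(\phi)$
be the tuple of $s\times s$ matrices whose only nonzero entries are
$S_i(\phi)_{a,a+1}=\phi_{a,i}$. Put
\[
\partial_{a,j}=\partial_{\phi_{a+j-1}}\cdots\partial_{\phi_{a+1}}\partial_{\phi_a},
\]
with $\partial_{a,0}$ the identity. If $\deg f\le d$ and $0\le j<s$, then the
$(a,a+j)$ entry of $f(S(\phi))$ is the constant term of $\partial_{a,j}f$.

\begin{lemma}\label{shift}
Let $E$ be a field, $U\subseteq E\X_d$ a subspace, and $E'$ an extension of the
rational function field $E(\phi)$. Suppose $0\ne f\in E'U$ and $f(S(\phi))=0$.
Then there are indices $a$, $i$, $j<d$ and a subspace $Y\subseteq E(\phi)\X_{d-1}$
such that
\[
\dim Y\le\frac{\dim U}{h}\qquad\text{and}\qquad
0\ne\partial_i\partial_{a,j}f\in E'Y.
\]
\end{lemma}

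\begin{proof}
Let $j$ be maximal such that $\partial_{a,j}f\ne0$ for some $a$, and fix such an
$a$. Since $f(S(\phi))=0$, the polynomial $\partial_{a,j}f$ has no constant term.
Hence $j<d$, and $\partial_i\partial_{a,j}f\ne0$ for some $i$.

Regard the $\partial_{b,j+1}$ as linear maps on $E(\phi)U$. Let $\delta_l$ be the
rank of $\partial_{b,j+1}$ on the common kernel of the $l-1$ maps
$\partial_{b-1,j+1},\dots,\partial_{b-l+1,j+1}$. Rotating the indices of $\phi$ is
an automorphism of $E(\phi)$ over $E$, so $\delta_l$ does not depend on $b$.
Therefore
\[
\delta_1\ge\dots\ge\delta_h,\qquad \delta_1+\dots+\delta_h\le\dim U,
\]
and so $\delta_h\le\dim U/h$.

Let $U'$ be the common kernel of the $\partial_{b,j+1}$ with $a-h<b<a$. These maps
and $\partial_{a,j}$ involve only $\phi_{a-h+1},\dots,\phi_{a+j-1}$. The vector
$\phi_{a+j}$ is not among them, because $h+j\le s$. Thus $U'$ has a basis not
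involving $\phi_{a+j}$. The map
$\partial_{a,j+1}=\partial_{\phi_{a+j}}\partial_{a,j}$ has rank $\delta_h$ on
$U'$. Specializing $\phi_{a+j}$ to the $i$th unit vector, we see that
$Y=\partial_i\partial_{a,j}U'$ has dimension at most $\delta_h$. Finally,
$f\in E'U'$ by the maximality of $j$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{indep}}]
Injectivity is an open condition, and it survives adding a direct summand to $A$.
So it suffices to find one tuple of size $2s$, where $h=\lfloor\sqrt r\rfloor+1$
and $s=d+h-1$. Consider
\[
A_i=\begin{pmatrix}S_i(\phi)&Z_i\\0&S_i(\chi)\end{pmatrix},
\]
where all entries of the $\phi_a$, $\chi_b$ and $Z_i$ are independent
indeterminates. Let $E'$ be the field they generate over $\F$. As $\F$ is
infinite, it is enough to show that evaluation at $A$ is injective on $E'U$.

Suppose it is not. Replace $U$ by a minimal $\F$-subspace for which injectivity
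fails. The kernel in $E'U$ is then one-dimensional. Let $f$ span it, normalized so
that one of its coordinates in a basis of $U$ equals $1$. The group $(\Z/s)^2$
acts on $E'$. The first factor rotates the indices of $\phi$ and the rows of the
$Z_i$, and the second rotates the indices of $\chi$ and the columns of the $Z_i$.
Each group element takes $A$ to a conjugate of $A$. It therefore preserves the
kernel and fixes $f$.

Since $f(S(\phi))=0$, Lemma \ref{shift} gives a nonzero
$f'=\partial_i\partial_{a,j}f\in E'Y$, where $Y$ is defined over $\F(\phi)$ and
$\dim Y\le r/h$. We have $f'(S(\chi))\ne0$. Otherwise the same lemma, applied to
$Y$ over $E=\F(\phi)$, would produce a nonzero element in a space of dimension at
most $r/h^2<1$.

Fix this $i$. For $H\in M_s(E')$ let $\Psi(H)$ be the upper right block of the
value of $f$ at the tuple obtained from $A$ by replacing $Z_i$ with $H$ and the
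other corners with $0$. The coefficients of $f$ are left unchanged. Then
\[
\Psi(H)_{a,b}=\sum_{j,l=0}^{d-1}c_{a,b}(j,l)\,H_{a+j,b-l},\qquad
c_{a,b}(j,l)=\big((\partial_i\partial_{a,j}f)(S(\chi))\big)_{b-l,b}.
\]
We bound the rank of the linear map $\Psi$ in two ways.

Let $\theta$ be the partial derivative with respect to an entry of $Z_i$, and let
$H$ be the corresponding matrix unit. Applying $\theta$ to $f(A)=0$ gives
\[
(\theta f)(A)+\begin{pmatrix}0&\Psi(H)\\0&0\end{pmatrix}=0,
\]
where $\theta f\in E'U$ is obtained by differentiating the coefficients. So the
image of $\Psi$ embeds in the image of $E'U$, and $\operatorname{rank}\Psi<r$.

On the other hand, $f$ is fixed by $(\Z/s)^2$, so the set
$\{(j,l):c_{a,b}(j,l)\ne0\}$ does not depend on $(a,b)$. It is nonempty because
$f'(S(\chi))\ne0$. Let $(j,l)$ be its lexicographically largest element. Consider
the submatrix of $\Psi$ with outputs $\Psi(H)_{a,b}$ and inputs $H_{a'+j,b'-l}$,
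where $1\le a,b,a',b'\le h$. A nonzero entry requires
\[
(a'-a,\,b-b')\equiv(j'-j,\,l'-l)\pmod s
\]
for some $(j',l')$ in the set. Since $(h-1)+(d-1)<s$, this congruence is an
equality. Hence $(a',-b')\le(a,-b)$ lexicographically. The submatrix is thus
triangular, with nonzero diagonal entries $c_{a,b}(j,l)$. So
$\operatorname{rank}\Psi\ge h^2>r$, a contradiction.
\end{proof}

\begin{corollary}\label{grad}
If $W\subseteq\Cyc_d$ has dimension $r\ge1$, then $\nabla_A$ is injective on $W$
for some $A$ of size $2(d-1+\lfloor\sqrt r\rfloor)$.
\end{corollary}

\begin{proof}
For $d=1$ any $A$ will do. For $d\ge2$, Theorem \ref{indep} provides an $A$ at
which evaluation is injective on each of the spaces
\[
\partial_i(W\cap\ker\partial_1\cap\dots\cap\ker\partial_{i-1})\subseteq\F\X_{d-1}.
\]
Given $0\ne p\in W$, take the least $i$ with $\partial_ip\ne0$. Then
$(\partial_ip)(A)\ne0$.
\end{proof}

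\subsection{Polynomials of small degree}\label{subsec:small}

Fix $e\ge2$ and $k\ge1$. For a homogeneous polynomial
$p=\sum c_{i_1\dots i_e}x_{i_1}\cdots x_{i_e}$ and tuples
$B_1,\dots,B_e\in M_k(\F)^g$ write
\[
p[B_1,\dots,B_e]=\sum c_{i_1\dots i_e}B_{1,i_1}\cdots B_{e,i_e}.
\]
We regard vectors in $\F^g$, such as the unit vectors $\eps_i$, as tuples of
scalar matrices. Given vectors $\phi=(\phi_1,\dots,\phi_{e-2})$ and tuples
$B=(B_2,\dots,B_{e-1})$, put
\[
\Lambda^j_{q,i}(p)=p[\phi_1,\dots,\phi_{q-1},\eps_i,B_{q+1},\dots,B_{e-1},\eps_j]
\in M_k(\F)
\]
for $1\le q\le e-1$ and $1\le i,j\le g$. Let $\Lambda^j(p)$ be the block column
with these blocks, indexed by $(q,i)$. For a space $K$ of homogeneous polynomials
of degree $e$, let $\sigma(K;\phi,B)$ be the dimension of the sum of the column
spaces of all $\Lambda^j(p)$ with $p\in K$ and $1\le j\le g$.

The next lemma says that $\sigma(K;\phi,B)$ is large for every $K$ of small
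codimension, even if $K$ is chosen after $\phi$ and $B$.

\begin{lemma}\label{span}
Let $U\subseteq\Cyc_e$ be a space of homogeneous polynomials of degree $e\ge2$,
and write $u=\dim U=2y^e$. Assume that
\[
y\ge2^8,\qquad k\ge7\cdot2^{-e/8}y^{(e-1)/2}.
\]
Then for all $(\phi^1,\dots,\phi^k,B)$ in a nonempty Zariski open set, every
subspace $K\subseteq U$ satisfies
\begin{equation}\label{theta}
\Theta(K):=\frac{u-\dim K}{u}
+\frac1{k^2ey}\sum_{\alpha=1}^k\sigma(K;\phi^\alpha,B)\ \ge\ 2^{-11}.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: reduction to words.}
Let $U$ range over the Grassmannian of all $u$-dimensional spaces of homogeneous
polynomials of degree $e$, rotation invariant or not. Call
$(U,\phi^1,\dots,\phi^k,B)$ \emph{good} if \eqref{theta} holds for all
$K\subseteq U$. For fixed $\dim K$, failure of \eqref{theta} is a closed condition
on $(K,U,\phi^1,\dots,\phi^k,B)$, and $K$ ranges over a projective variety. So the
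good points form an open set. Its projection $\mathcal G$ to the Grassmannian is
open as well. We must show that the given $U$ lies in $\mathcal G$.

The torus $(\F^\times)^{e\times g}$ acts by multiplying $x_{i_1}\cdots x_{i_e}$ by
$\prod_q\tau_{q,i_q}$. If we also divide $\phi^\alpha_{q,i}$ and $B_{q,i}$ by
$\tau_{q,i}$, then $\Lambda^j_{q,i}(p)$ is merely multiplied by
$\tau_{q,i}\tau_{e,j}$. Hence $\mathcal G$ is stable under the torus, and it
suffices to find one point of $\mathcal G$ in the orbit closure of $U$. This
closure contains a torus-fixed point, which is the span of a set $\cW$ of $u$
words. Rotation of words normalizes the torus and fixes $U$, so we may replace
$\cW$ by any of its rotations.

Split $\{1,\dots,e\}$ into $\min\{e,4\}$ intervals whose lengths differ by at most
one. A word of length $m$ is \emph{popular} on an interval of length $m$ if more
than $uy^{-m}$ elements of $\cW$ restrict to it there. Fewer than $y^m$ words are
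popular on that interval. So fewer than $y^e=u/2$ elements of $\cW$ have popular
restrictions to all the intervals. Hence on some interval at least $u/8$ elements
have an unpopular restriction. After a rotation this interval is
$\{1,\dots,m\}$. Let $\mu(v)$ be the proportion of elements of $\cW$ that begin
with the word $v$. Then
\[
\cW_0=\{w\in\cW:\mu(w_{\le m})\le y^{-m}\}\quad\text{satisfies}\quad
|\cW_0|\ge u/8.
\]
From now on $U$ is the span of $\cW$.

We record some estimates. We have $\max\{e/8,\,e/4-1\}\le m\le e-1$. Moreover,
either $m=1$, or $e\ge5$ and $m\le2e/5$. Put
\[
\kappa=\frac{u}{2^{m-1}y},\qquad x=2^{-e/8}y^{(e-1)/2}.
\]
Then $1\le\kappa\le8x^2$ and $2e\le x$. If $e\ge5$, then
$x/y^{2e/5}\ge2^{-e/8+4(e-5)/5}\ge\frac12$. Since $k\ge7x$, it follows that
\begin{equation}\label{est}
k\ge2(e+\sqrt\kappa),\qquad\text{and}\qquad k\ge y^m\ \text{ if }m>1.
\end{equation}

\emph{Step 2: the choice of $B$ and $\phi^\alpha$.}
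Identify $M_k(\F)$ with $D\otimes_\Q\F$, where $D$ is a central division algebra
of degree $k$ over $\Q$. The set $D^g$ is Zariski dense in $M_k(\F)^g$. By Theorem
\ref{indep} and \eqref{est}, there is $A\in D^g$ at which every set of at most
$\kappa$ words of length at most $e$ has linearly independent values. Put
$B_2=\dots=B_{e-1}=A$.

List $\cW$ in lexicographic order, and let $w^\alpha$ be its
$\lceil\alpha u/k\rceil$th element, for $1\le\alpha\le k$. The elements with a
given prefix $v$ are consecutive, so at least $\lfloor k\mu(v)\rfloor$ of the
$w^\alpha$ begin with $v$. This number is at least $k\mu(v)/2$ when
$\mu(v)\ge1/k$. Put $\phi^\alpha_q=\eps_i$ if the $q$th letter of $w^\alpha$ is
$x_i$.

With these choices, the block $\Lambda^j_{q,i}(p)$ belonging to $\phi^\alpha$ has
a simple description. Let $v=w^\alpha_{<q}x_i$, and let $vp'x_j$ be the sum of
those terms of $p$ that begin with $v$ and end with $x_j$. Then
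\begin{equation}\label{block}
\Lambda^j_{q,i}(p)=p'(A).
\end{equation}

We claim that it suffices to check \eqref{theta} for subspaces $K$ defined over
$\Q$. Each $\sigma(\,\cdot\,;\phi^\alpha,B)$ is submodular, so
\[
\Theta(K+K')+\Theta(K\cap K')\le\Theta(K)+\Theta(K').
\]
Thus the minimizers of $\Theta$ are closed under intersection, and there is a
smallest one. Now $k\,\sigma(K;\phi^\alpha,B)$ is the dimension of the right
$D\otimes\F$-module generated by the $\Lambda^j(p)$ with $p\in K$. By
\eqref{block}, the maps $\Lambda^j$ are defined over $\Q$. Therefore $\Theta$ is
invariant under $\Aut(\F)$ acting on coefficients, and so is its smallest
minimizer. The fixed field of $\Aut(\F)$ is $\Q$, which proves the claim.

\emph{Step 3: a triangular system.}
Let $K$ be defined over $\Q$. We may assume that $u-\dim K\le u/16$, since
otherwise \eqref{theta} is clear. The \emph{leading word} of a polynomial is the
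lexicographically largest word occurring in it. Let $\cK\subseteq\cW$ be the set
of leading words of the nonzero elements of $K$ with rational coefficients. Then
$|\cK|=\dim K$, so
\begin{equation}\label{many}
|\cK\cap\cW_0|\ge u/16.
\end{equation}
Call a word $v$ of length between $1$ and $m$ \emph{active} if it is a prefix of
an element of $\cK$ and $u\mu(v)\le\kappa$. Let $a(v)$ be the number of $i$ for
which $vx_i$ is active. We claim that
\begin{equation}\label{tri}
\sigma(K;\phi^\alpha,B)\ge k\sum_{q=1}^m\big(a(w^\alpha_{<q})-1\big).
\end{equation}

Consider the active words $v=w^\alpha_{<q}x_i$ with $q\le m$ and
$x_i\ne w^\alpha_q$. Their number is at least the sum in \eqref{tri}, and none is
a prefix of another. Each of them labels a block row $(q,i)$. For each such $v$
choose $p_v\in K$ with rational coefficients whose leading word begins with $v$.
Let $x_j$ be the last letter of that leading word, and consider the block column
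$\Lambda^j(p_v)$.

By \eqref{block}, its block in row $v$ is the value at $A$ of a nonzero rational
combination of at most $\kappa$ words. This is a nonzero element of $D$, hence an
invertible matrix. Its block in a lexicographically larger row $v'$ is zero,
because no word of $p_v$ begins with $v'$. We obtain a block triangular matrix
with invertible diagonal blocks, and \eqref{tri} follows.

\emph{Step 4: counting active words.}
For $w\in\cW$ put $\gamma_q(w)=\mu(w_{<q})/\mu(w_{\le q})$. Let
$w\in\cK\cap\cW_0$. Let $q_0$ be the least $q\ge1$ with
$\mu(w_{\le q})\le\kappa/u$, and let $q_1$ be the least $q\ge1$ with
$\mu(w_{\le q})\le y^{-m}$. Since $y^{-m}\le\kappa/u$, we have $q_0\le q_1\le m$.
For $q_0\le q\le q_1$ the word $w_{\le q}$ is active. Also $\mu(w_{<q})\ge1/k$ for
these $q$: this is trivial if $m=1$, and follows from \eqref{est} otherwise. Now
\[
\prod_{q=q_0}^{q_1}\gamma_q(w)=\frac{\mu(w_{<q_0})}{\mu(w_{\le q_1})}.
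\]
If $q_0=1$, this product is at least $y^m$ and has at most $m$ factors. If
$q_0>1$, then $m\ge2$, and the product is at least $y^m\kappa/u=(y/2)^{m-1}$ and
has at most $m-1$ factors. In both cases Lemma \ref{amgm} gives
\begin{equation}\label{branch}
\sum_{q=q_0}^{q_1}\gamma_q(w)\ge\frac{my}4.
\end{equation}

If $vx_i$ is active and has length $q$, then $\mu(v)=\frac1u\sum\gamma_q(w)$,
where the sum runs over the $w\in\cW$ that begin with $vx_i$. Keep only the terms
with $w\in\cK\cap\cW_0$ and $q_0\le q\le q_1$. By the choice of the $w^\alpha$,
\eqref{many} and \eqref{branch}, we get
\[
\sum_{\alpha=1}^k\sum_{q=1}^ma(w^\alpha_{<q})
\ \ge\ \frac k2\sum_{\substack{|v|<m\\ \mu(v)\ge1/k}}\mu(v)a(v)
\ \ge\ \frac k2\cdot\frac1{16}\cdot\frac{my}4 .
\]
Together with \eqref{tri}, $y\ge2^8$ and $m\ge e/8$, this yields
\[
\sum_{\alpha=1}^k\sigma(K;\phi^\alpha,B)\ge k^2m\Big(\frac y{128}-1\Big)
\ge2^{-11}k^2ey.\qedhere
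\]
\end{proof}

We now show that a tuple of size $O(r^\beta)$ detects a fixed proportion of any
$r$-dimensional space.

\begin{lemma}\label{fraction}
Let $d\ge2$, and let $W\subseteq\Cyc_d$ be a space of polynomials without linear
terms. Suppose $r=\dim W=z^d$ with $z\ge2^{10}$. Then there is a tuple $A$ of size
at most $2^{11}r^\beta$ such that $\nabla_A$ has rank at least $2^{-13}r$ on $W$.
\end{lemma}

\begin{proof}
For a subspace $K\subseteq W$ let $K_e$ be the space of degree $e$ components of
the elements of $K\cap\F\X_e$. Then $\sum_{e=2}^d\dim K_e=\dim K$. Put
$r_e=\dim W_e$, and call $e$ \emph{large} if $r_e\ge r/(2d)$. The sum of the $r_e$
over the large $e$ is at least $r/2$. Note that $r^\beta=z^{(d-1)/2}$, and put
\[
k=\lceil2^9r^\beta/d\rceil.
\]

Let $e$ be large, and write $r_e=2y^e$. Then $y^e\ge r/(4d)\ge(z/4)^d$. Hence
$y\ge2^8$, and Lemma \ref{amgm} gives
\begin{equation}\label{ey}
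ey\ge dz/4.
\end{equation}
Moreover $y^{e-1}\le r^{1-1/e}=z^{d-1}z^{1-d/e}$. Since $e/8+5d/e\ge\sqrt d$, we
obtain
\[
7\cdot2^{-e/8}y^{(e-1)/2}\le7\cdot2^{5-e/8-5d/e}\,r^\beta
\le7\cdot2^{5-\sqrt d}\,r^\beta\le\frac{448\,r^\beta}{d}\le k.
\]
So Lemma \ref{span} applies to $W_e$ for every large $e$.

We construct $A$ from two kinds of shifts. Let $R$ be a tuple of $2d\times2d$
block matrices with $k\times k$ blocks. Its only nonzero blocks form tuples
$R_\lambda\in M_k(\F)^g$ in the positions $(\lambda-1,\lambda)$. For
$1\le\alpha\le k$ let $S^\alpha$ be a tuple of $d\times d$ matrices whose only
nonzero entries form vectors $\phi^\alpha_q\in\F^g$ in the positions $(q,q+1)$.
For large $e$ and $d<\lambda\le2d$ put
\[
B^{e,\lambda}=(R_{\lambda+3-e},\dots,R_\lambda).
\]
Choose the $R_\lambda$ and $\phi^\alpha_q$ so that the conclusion of Lemma
\ref{span} holds for $W_e$ and $(\phi^1,\dots,\phi^k,B^{e,\lambda})$, for all such
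$e$ and $\lambda$. Here only the first $e-2$ vectors of each $\phi^\alpha$ are
used. This is possible, as we are intersecting finitely many nonempty open sets.
Let
\[
A=\begin{pmatrix}R&Z\\0&S^1\oplus\dots\oplus S^k\end{pmatrix}.
\]
For $d<\lambda\le2d$, the matrix $Z_j$ has a vector
$\nu_{j,\lambda,\alpha}\in\F^k$ in block row $\lambda$ and in the first column of
$S^\alpha$. It is zero elsewhere. The size of $A$ is $3dk\le2^{11}r^\beta$.

For $p\in\Cyc_d$ let $M_\nu(p)$ be the tuple of upper right corners of
$\nabla_A(p)$. It is linear in $\nu$. Choose $\nu$ so that the rank $\rho$ of
$M_\nu$ on $W$ is maximal, and let $K\subseteq W$ and $T$ be its kernel and image.
It suffices to show that $\rho\ge2^{-13}r$. Suppose not. Since
$\sum_e(r_e-\dim K_e)=\rho$, there is a large $e$ with
\begin{equation}\label{codim}
\frac{r_e-\dim K_e}{r_e}\le\frac{2\rho}r<2^{-12}.
\end{equation}

Let $\nu'$ be supported on a single pair $(\lambda,\alpha)$, and let $p\in\Cyc_d$
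be homogeneous of degree $e'\ge2$. A contribution to the $i$th component of
$M_{\nu'}(p)$ consists of some steps along $R$ ending in block $\lambda$, one step
through $Z$, and $q-1$ steps along $S^\alpha$, where $1\le q\le e'-1$. It lies in
column $q$ of $S^\alpha$ and in block row $\lambda'=\lambda+q+1-e'$. The block in
this position is
\begin{multline}\label{entry}
\sum_jp[\eps_i,R_{\lambda'+1},\dots,R_\lambda,\eps_j,
\phi^\alpha_1,\dots,\phi^\alpha_{q-1}]\,\nu'_{j,\lambda,\alpha}\\
=\sum_jp[\phi^\alpha_1,\dots,\phi^\alpha_{q-1},
\eps_i,R_{\lambda'+1},\dots,R_\lambda,\eps_j]\,\nu'_{j,\lambda,\alpha},
\end{multline}
because $p$ is invariant under rotation. Give the entries in block row $\lambda'$
and column $q$ of any $S^\alpha$ the weight $q+1-\lambda'$. Then $M_{\nu'}(p)$ is
homogeneous of weight $e'-\lambda$.

Let $T'$ be the span of the highest weight components of the elements of $T$, so
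that $\dim T'=\rho$. By Lemma \ref{pencil} we have $M_{\nu'}(K)\subseteq T$.
Taking components of weight $e-\lambda$ of the elements of
$M_{\nu'}(K\cap\F\X_e)$, we get $M_{\nu'}(K_e)\subseteq T'$.

For $e'=e$, the right side of \eqref{entry} equals
$\sum_j\Lambda^j_{q,i}(p)\,\nu'_{j,\lambda,\alpha}$, formed with $\phi^\alpha$ and
$B^{e,\lambda}$. So for fixed $(\lambda,\alpha)$, the spaces $M_{\nu'}(K_e)$ span
a subspace of $T'$ of dimension $\sigma(K_e;\phi^\alpha,B^{e,\lambda})$. Different
pairs $(\lambda,\alpha)$ use disjoint sets of entries, since the weight determines
$\lambda$ and the column determines $\alpha$. Now \eqref{theta}, \eqref{codim} and
\eqref{ey} give
\[
\rho\ge\sum_{\lambda=d+1}^{2d}\sum_{\alpha=1}^k
\sigma(K_e;\phi^\alpha,B^{e,\lambda})
\ge2^{-12}dk^2ey\ge2^{-14}d^2k^2z\ge16r,
\]
a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{subsec:pf}

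\begin{proposition}\label{inj}
If $W\subseteq\Cyc_d$ has dimension at most $r+1$, then $\nabla_A$ is injective on
$W$ for some $A$ of size at most $N(r,d)/2$.
\end{proposition}

\begin{proof}
For $d=1$, size $1$ suffices, so let $d\ge2$. Corollary \ref{grad} gives a tuple
of size at most $2d+2\sqrt r$. It remains to find one of size at most
$2d+2^{27}r^\beta$.

We show by induction on $t$ that for a $t$-dimensional space without linear terms,
size at most $2d-2+2^{26}t^\beta$ suffices. The case $t=0$ is trivial. If
$1\le t<2^{10d}$, then $\sqrt t\le2^5t^\beta$, and Corollary \ref{grad} applies.
Otherwise Lemma \ref{fraction} gives a tuple $A'$ of size at most $2^{11}t^\beta$
such that $\ker\nabla_{A'}$ meets the space in dimension at most $(1-2^{-13})t$.
Apply the induction hypothesis to this intersection and take the direct sum with
$A'$. Since $\beta\ge\frac14$, we have
\[
2^{11}t^\beta+2^{26}(1-2^{-13})^\beta t^\beta
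\le\big(2^{11}+2^{26}(1-2^{-15})\big)t^\beta=2^{26}t^\beta,
\]
which completes the induction.

Finally, at the zero tuple of size $1$, the kernel of $\nabla$ consists of the
polynomials without linear terms. So for $W$ a tuple of size at most
$2d-1+2^{26}(r+1)^\beta\le2d+2^{27}r^\beta$ suffices.
\end{proof}

\begin{proposition}\label{interp}
Let $n\ge N(r,d)$, and let $L$ be a tracial functional on $\F\X_d$ with $L(1)=n$.
For every subspace $U\subseteq\F\X_d$ of dimension at most $r+1$ there is
$A\in M_n(\F)^g$ such that $\tr(p(A))=L(p)$ for all $p\in U$.
\end{proposition}

\begin{proof}
Choose $p_1,\dots,p_t\in\F\X_d$ without constant terms such that the $\hat p_l$
form a basis of $\{\hat p:p\in U\}$. Modulo commutators, each element of $U$ is a
linear combination of $1,p_1,\dots,p_t$. So it suffices to arrange that
$\tr(p_l(A))=L(p_l)$ for all $l$.

By Proposition \ref{inj} and \eqref{diff}, there is $n_0\le N(r,d)/2$ for which
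\[
\Phi:M_{n_0}(\F)^g\to\F^t,\qquad \Phi(A)=\big(\tr(p_l(A))\big)_l,
\]
has surjective differential at some point. Hence $\Phi$ is dominant, and its image
contains a nonempty Zariski open set $\Omega$. Put $c=(L(p_l))_l$. The open sets
$\Omega$ and $c-\Omega$ meet, so $c=\Phi(A')+\Phi(A'')$ for some $A'$ and $A''$.
Take $A=A'\oplus A''\oplus0$, with a zero tuple of size $n-2n_0$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{main}}]
Part (2) is Example \ref{lower}. In part (1), if $\sum\lambda_jf_j\cyc f$, then
\eqref{impl} is clear. If $\sum\lambda_jf_j\cyc1$, then its premise never holds.
Suppose that neither relation is solvable. Then $f$ and $1$ are both nonzero in
the quotient of $\F\X_d$ by the sums of commutators and the span of the $f_j$. So
there is a tracial functional $L$ with
\[
L(f_1)=\dots=L(f_r)=0,\qquad L(f)\ne0,\qquad L(1)=n.
\]
Proposition \ref{interp}, applied to the span of $f_1,\dots,f_r,f$, gives a tuple
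$A\in M_n(\F)^g$ that violates \eqref{impl}.
\end{proof}

The same size also handles nonlinear conditions on the traces, whatever their
degrees.

\begin{corollary}
Let $f_1,\dots,f_r\in\F\X_d$ be linearly independent modulo scalars and sums of
commutators, and let $n\ge N(r,d)$. Let $I$ be an ideal of $\F[t_1,\dots,t_r]$,
and let $P\in\F[t_1,\dots,t_r]$. Substitute $t_j=\tr(f_j(A))$. Then $P$ vanishes
at every $A\in M_n(\F)^g$ at which $I$ vanishes if and only if $P\in\sqrt I$.
\end{corollary}

\begin{proof}
By Proposition \ref{interp}, the map $A\mapsto(\tr(f_j(A)))_j$ is onto $\F^r$.
Apply Hilbert's Nullstellensatz.
\end{proof}

\subsection{Other base fields}

Example \ref{lower} works over every field of characteristic $0$. The upper bound
extends as follows.

\begin{proposition}\label{fields}
Proposition {\rm\ref{interp}} and Theorem {\rm\ref{main}(1)} hold unchanged over
real closed fields. Over an arbitrary field of characteristic $0$ they hold for
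$n\ge d\,N(r,d)/2$.
\end{proposition}

\begin{proof}
Let $\F_0$ be the field and $\F$ its algebraic closure. In the proof of
Proposition \ref{interp}, take the $p_l$ over $\F_0$. We only need to realize a
given $c\in\F_0^t$ by a tuple over $\F_0$ of size $2n_0$, respectively $dn_0$.

Let $\F_0$ be real closed. The set $c/2+\sqrt{-1}\,\F_0^t$ is Zariski dense in
$\F^t$, so it contains a point $\Phi(A)$. Write $A=A'+\sqrt{-1}\,A''$ with $A'$
and $A''$ over $\F_0$. As in \cite[Proposition 3.5]{KS}, we pass to the tuple
$\left(\begin{smallmatrix}A'&A''\\-A''&A'\end{smallmatrix}\right)$. There the
traces of the $p_l$ are $2\operatorname{Re}\Phi(A)=c$.

In general, by density there is a tuple $A$ over $\F_0$ at which the differential
$\Phi'_A$ is surjective. By Newton's identities there is a companion matrix
$C\in M_d(\Q)$ with $\tr(C)=1$ and $\tr(C^j)=0$ for $2\le j\le d$. At the tuple
$A\otimes I_d+H\otimes C$, the traces of the $p_l$ are
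$d\cdot\Phi(A)+\Phi'_A(H)$. This equals $c$ for a suitable $H$ over $\F_0$.
\end{proof}

For fixed $d$ the order $r^\beta$ is thus optimal over every field of
characteristic $0$. We do not know whether the additional factor $d$ is needed
over $\Q$.

\section{The truncated tracial moment problem}\label{sec:mp}

In this section $\F$ has characteristic $0$ and is algebraically closed or real
closed. By \cite[Corollary 4.2]{KS}, over the real or complex numbers, a
normalized tracial functional on $\F\X_d$ that annihilates $f_1,\dots,f_r$ is a
linear combination of trace evaluations that annihilate them. We show that one
evaluation is enough, and we find the order of its size. Such a representation
automatically respects all the constraints.

\begin{corollary}\label{moment}
Let $g\ge2$ and $d\ge1$. If $n\ge2^{31}\sqrt{g^{d-1}/d}$, then every tracial
functional $L$ on $\F\X_d$ with $L(1)=1$ has the form
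\[
L(p)=\tfrac1n\tr(p(A))\qquad\text{for some }A\in M_n(\F)^g.
\]
If $n<\sqrt{g^{d-1}/d}$, then some such $L$ is not of this form.
\end{corollary}

\begin{proof}
By Burnside's lemma, the number of rotation classes of words of length $e\ge1$ is
at most $g^e/e+g^{e/2}\le3g^e/e$. Since $d/(d-j)\le j+1$ for $0\le j<d$, the
number $r$ of classes of lengths $1,\dots,d$ satisfies
\[
r\le\frac{3g^d}d\sum_{j\ge0}(j+1)2^{-j}=\frac{12g^d}d.
\]
Hence $r^\beta\le5\sqrt{g^{d-1}/d}$. Also $d\le3\sqrt{g^{d-1}/d}$, so
$n\ge N(r,d)$. Apply Propositions \ref{interp} and \ref{fields} to $nL$ and the
span of representatives of these classes.

If $n<\sqrt{g^{d-1}/d}$, then $\dim M_n(\F)^g<g^d/d$. There are at least $g^d/d$
classes of length $d$, so not all moments of degree $d$ can be attained.
\end{proof}

\begin{remark}
A complex tensor with entries $\tr(A_{i_1}\cdots A_{i_d})$, where
$A\in M_n(\mathbb C)^g$, is called a uniform matrix product state of bond
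dimension $n$. It is shown in \cite[Section 3.2]{CMS} that every cyclically
symmetric tensor in $(\mathbb C^g)^{\otimes d}$ has this form when $n\ge dr_d$,
where $r_d\ge g^d/d$ is the dimension of the space of such tensors. The expected
dimension conjecture \cite[Conjecture 2.14]{CMS} predicts that these states are
dense in that space as soon as $(g-1)n^2+1\ge r_d$. Corollary \ref{moment}
confirms this threshold for $n$ up to an absolute constant factor, with
surjectivity in place of density. It does not settle the exact conjecture.
\end{remark}

\end{document}
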